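\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Example}[thm]{Example}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{example}{\begin{Example}\rm}{\end{Example}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bO}{{\mathbb O}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\cz}{{\mathfrak z}}
\newcommand{\cb}{{\mathfrak b}}
\newcommand{\sub}{\subseteq}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\con}{con}
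\DeclareMathOperator{\parb}{par}
\DeclareMathOperator{\nub}{nub}
\DeclareMathOperator{\bik}{bik}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\begin{document}
\begin{center}
{\Large\bf The scale of analytic endomorphisms\\[2mm] in positive characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
For an analytic endomorphism $\alpha$ of a Lie group over a local field of characteristic $p>0$, the scale $s(\alpha)$ is known to divide $s(L(\alpha))$. We calculate the quotient, show that the nub of $\alpha$ is abelian, and bound the quotient in terms of a local centre. The bound is optimal. For \'etale endomorphisms and for automorphisms, we find all values of the scale which are compatible with a given germ at the identity.
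\end{abstract}
{\bf Classification:} primary 22E20; secondary 22D05, 22E35, 37D10, 37P20\\[3mm]
{\bf Key words:} Lie group; local field; endomorphism; scale; tidy subgroup; nub; contraction group; quasi-centre; invariant manifold

\section{Introduction}\label{sec-intro}

Let $\alpha$ be a continuous endomorphism of a totally disconnected, locally compact group~$G$. Its \emph{scale} $s(\alpha)$ is the least value of
\[
[\alpha(U):\alpha(U)\cap U]
\]
on compact open subgroups $U\sub G$. The subgroups at which this value is attained are the \emph{tidy} ones, and their intersection is the \emph{nub}, $\nub(\alpha)$ (see \cite{FUR}, \cite{NUB}, \cite{END}). The \emph{contraction group} $\con(\alpha)$ consists of all $x\in G$ with $\alpha^n(x)\to e$, and the \emph{parabolic subgroup} $\parb(\alpha)$ of all $x$ whose orbit $(\alpha^n(x))_{n\geq0}$ is bounded (i.e., relatively compact). A \emph{regressive trajectory} for $x$ is a sequence $(x_{-n})_{n\geq 0}$ with $x_0=x$ and $\alpha(x_{-n-1})=x_{-n}$. We write $\con^-(\alpha)$ and $\parb^-(\alpha)$ for the groups of elements having a regressive trajectory which tends to~$e$, respectively, is bounded.

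Now let $G$ be a Lie group over a totally disconnected local field~$\K$, with Lie algebra $\cg$, and let $\alpha$ be analytic. Gl\"ockner \cite[Theorems 3.6 and 8.13]{Gl} proved that $s(\alpha)$ divides
\[
s(L(\alpha))=\prod_{|\lambda|>1}|\lambda|,
\]
where $\lambda$ runs through the eigenvalues of the tangent map $L(\alpha)$, and that the two scales agree if and only if $\con(\alpha)$ is closed. In characteristic~$0$ they always agree. In characteristic $p>0$ they need not, as the shift on $\F_p^\Z$ shows \cite[Example 8.26]{Gl}. We therefore assume that $\K$ has characteristic $p>0$ and study the \emph{defect}
\[
d(\alpha):=\frac{s(L(\alpha))}{s(\alpha)},
\]
which is a power of~$p$.

The defect is known to be~$1$ for automorphisms in dimension one, and for inner automorphisms of linear groups (\cite[8.22 and 8.24]{Gl}; see also \cite{BaW}). Non-closed contraction groups were studied in~\cite{CELL}, where they are made into immersed Lie subgroups and nilpotency results are obtained. For general groups, $\con(\alpha)$ is closed if and only if the nub is trivial \cite[Theorem~D]{BGT}, and $\log s(\alpha)$ is the topological entropy of the map induced on $G/\nub(\alpha)$~\cite{GBV}. These results leave open which defects can occur, and which features of the Lie group permit them. We answer these questions as follows.

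Let $W^u$ be a small local unstable manifold at~$e$. It is a subgroup, on which $\alpha$ has a contracting inverse~$\tau$. We first show that always
\begin{equation}\label{i-formula}
s(\alpha)=\frac{s(L(\alpha))}{[D:\tau(D)]},\qquad\mbox{where }\; D:=W^u\cap\parb(\alpha)=W^u\cap\nub(\alpha)
\end{equation}
(Theorem~\ref{formula}). This is a concrete form of the relation between scale, entropy and nub in~\cite{GBV}. The essential step is to locate~$D$. We prove that \emph{the nub is an abelian group of $p$-power exponent which centralizes $\con^-(\alpha)$}. If $\alpha$ is \emph{\'etale}, i.e., if $L(\alpha)$ is invertible, the nub centralizes an open subgroup of~$G$ (Theorem~\ref{nubthm}).

For general $\alpha$, let $\cg_0$ be the ideal of all vectors annihilated by a power of $L(\alpha)$. It is tangent to a normal subgroup of a small compact open subgroup~$V$. On the quotient $\bar V$, we obtain a local automorphism, the \emph{\'etale part} of~$\alpha$; if $\alpha$ is \'etale, this is just $\alpha$ near~$e$. Let $Z^u$ be the group of those elements of $W^u$ which become central in~$\bar V$. Define integers $a_j^+=a_j^+(\alpha)$ by
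\[
p^{a_1^++\cdots+a_j^+}=[Z^u[p^j]:\tau(Z^u[p^j])],
\]
where $Z^u[p^j]$ is the subgroup of elements of order dividing $p^j$. For an automorphism, put $a_j^-:=a_j^+(\alpha^{-1})$. Our main result (Theorem~\ref{main}) says that the endomorphisms with the same \'etale part as $\alpha$ have precisely the scales
\begin{equation}\label{i-endo}
p^{-k}s(L(\alpha)),\qquad 0\leq k\leq\sum_{j\geq1}a_j^+.
\end{equation}
If $\alpha$ is an automorphism, then the automorphisms locally isomorphic to~$\alpha$ have precisely the scales
\begin{equation}\label{i-auto}
p^{-k}s(L(\alpha)),\qquad 0\leq k\leq\sum_{j\geq1}\min\{a_j^+,a_j^-\}.
\end{equation}
There is also a bound which only involves the Lie algebra: if $\cz$ is the centre of $\cg/\cg_0$, then
\[
d(\alpha)\;\mbox{ divides }\;s(L(\alpha)|_\cz)
\]
(Corollary~\ref{liebound}). For instance, $\con(\alpha)$ is closed whenever $\cz=\{0\}$.

Finally, one may prescribe the whole germ of a non-\'etale endomorphism. We show that the possible defects are then still the divisors of a single number (Theorem~\ref{interval}). In particular, every endomorphism is locally isomorphic to one with closed contraction group. For such germs we do not have a formula for the largest defect. It is bounded as in~(\ref{i-endo}), but Example~\ref{ex-rigid} shows that it can be smaller.

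Two ideas are borrowed. We let $G$ act on jets at the identity, a device familiar from algebraic groups~\cite{Ros} and from linearity questions for analytic pro-$p$-groups~\cite{Jai}. And we create a nub by factoring out a discrete subgroup, as in \cite[Example~6.4]{FUR}.

Sections~\ref{sec-basic} and~\ref{sec-mfd} contain background. The \'etale part is constructed in Section~\ref{sec-etale}. The formula and the bounds are proved in Section~\ref{sec-scale}, and the existence statements in Section~\ref{sec-constr}. Examples follow in Section~\ref{sec-ex}.\\[2.3mm]
{\bf Conventions.} Throughout, $\K$ is a local field of characteristic $p>0$, with its natural absolute value and valuation ring~$\bO$. Lie groups are finite-dimensional and $\K$-analytic, and their endomorphisms are analytic. A set $Y$ is \emph{$\alpha$-invariant} if $\alpha(Y)\sub Y$, and \emph{$\alpha$-stable} if $\alpha(Y)=Y$. We write $I_g(x):=gxg^{-1}$. The \emph{quasi-centre} of a topological group is the group of elements with open centralizer. Two homomorphisms $\alpha\colon G_0\to G$ and $\beta\colon H_0\to H$, defined on open subgroups of Lie groups $G$ and $H$, are \emph{locally isomorphic} if $f\circ\alpha=\beta\circ f$ near~$e$ for some analytic isomorphism $f$ between open subgroups of $G$ and~$H$.

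\section{Some facts on totally disconnected groups}\label{sec-basic}

\subsection*{{\normalsize Tidy subgroups and the nub}}

Let $\alpha$ be a continuous endomorphism of a totally disconnected, locally compact group~$G$. For a compact open subgroup $U$, put
\[
U_{-n}:=\bigcap_{j=0}^n\alpha^{-j}(U),\qquad U_-:=\bigcap_{n\geq0}U_{-n},
\]
and let $U_+$ be the group of elements having a regressive trajectory in~$U$.

\begin{numba}\label{tidyfacts}
We use the following results.
\begin{itemize}
\item[(a)] $\parb(\alpha)$ is a closed subgroup, and $T\cap\parb(\alpha)=T_-$ for each tidy subgroup~$T$ \cite[Propositions 11 and 19]{END}.
\item[(b)] If $T$ is tidy, then $\lim_{n\to\infty}[T:T_{-n}]^{1/n}=[\alpha(T_+):T_+]=s(\alpha)$. The first equality is \cite[Proposition 3.9]{GBV}, the second is from~\cite{END}.
\item[(c)] $\nub(\alpha)$ is compact and $\alpha$-stable. It contains, as a normal subgroup, the closure $\bik(\alpha)$ of $\parb^-(\alpha)\cap\bigcup_n\ker(\alpha^n)$, and $\alpha$ induces an ergodic automorphism of $\nub(\alpha)/\bik(\alpha)$ (see \cite[Proposition~20]{END}, \cite{NUB} and \cite[Section~1]{BGT}).
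\item[(d)] An automorphism and its inverse have the same tidy subgroups~\cite{FUR}, and hence the same nub.
\end{itemize}
\end{numba}

\begin{la}\label{nubla}
The group $N:=\nub(\alpha)$ contains $\con^-(\alpha)\cap\parb(\alpha)$, and it has no proper open $\alpha$-invariant subgroup.
\end{la}
\begin{proof}
Let $x\in\parb(\alpha)$ have a regressive trajectory $x_{-n}\to e$, and let $T$ be tidy. For large $n$ we have $x_{-n}\in T\cap\parb(\alpha)=T_-$, whence $x\in T$. Thus $x\in N$.

Let $M$ be an open $\alpha$-invariant subgroup of~$N$. Since $\alpha(N)=N$, the group $N\cap\alpha^{-1}(M)$ has the same index in $N$ as its subgroup~$M$, and so equals~$M$. Hence $M$ is $\alpha$-stable and contains $\bik(\alpha)$. By ergodicity, $M=N$.
\end{proof}

\subsection*{{\normalsize Abelian contraction groups}}

\begin{numba}\label{modules}
Let $C$ be a compact abelian group of exponent dividing $p^m$, written additively. Let $\tau$ be an injective continuous endomorphism of $C$ with open image, such that $\bigcap_n\tau^n(C)=\{0\}$. The direct limit $\wt C=\bigcup_n\tau^{-n}(C)$ is a locally compact group with open subgroup~$C$, and $\tau$ is a contractive automorphism of it. By \cite[Theorem~D]{GW},
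\begin{equation}\label{cyclic}
\wt C\cong\bigoplus_i(\Z/p^{\lambda_i}\Z)(\!(\tau)\!)
\end{equation}
for integers $\lambda_1\geq\lambda_2\geq\cdots\geq0$, almost all zero. Thus $\wt C$ is a module of finite length over $(\Z/p^m\Z)(\!(\tau)\!)$. Its submodules $Y$ are the closed $\tau$-stable subgroups. As all composition factors are isomorphic to $\F_p(\!(\tau)\!)$, we have
\begin{equation}\label{length}
[Y\cap C:\tau(Y\cap C)]=p^{\len Y}.
\end{equation}
Put
\[
a_j(C):=\len\big(\wt C[p^j]/\wt C[p^{j-1}]\big)=\#\{i\colon\lambda_i\geq j\}.
\]
Then $[C[p^j]:\tau(C[p^j])]=p^{a_1(C)+\cdots+a_j(C)}$. These numbers do not change if $C$ is replaced by an open $\tau$-invariant subgroup. If $C'\sub C$ is a closed subgroup with $\tau(C')=C'\cap\tau(C)$, then $\wt{C'}$ is a submodule of $\wt C$ which meets $C$ in~$C'$. As $\wt{C'}[p^j]/\wt{C'}[p^{j-1}]$ embeds in $\wt C[p^j]/\wt C[p^{j-1}]$, we get $a_j(C')\leq a_j(C)$.
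\end{numba}

\section{Invariant manifolds around the identity}\label{sec-mfd}

From now on, $\alpha$ is an endomorphism of a Lie group $G$ with Lie algebra~$\cg$. Decompose $\cg=\cg_{<1}\oplus\cg_1\oplus\cg_{>1}$ according to the absolute values of the eigenvalues of $L(\alpha)$. Fix a norm on $\cg$ adapted to $L(\alpha)$ as in \cite[Lemma~3.5]{Gl}, and let $B_t$ be the open ball of radius $t$ around~$0$.

\begin{numba}\label{local}
The following is established in \cite[8.5--8.11 and the proof of Theorem~8.13]{Gl}, by arguments which do not require $\con(\alpha)$ to be closed. There are $R\geq r>0$ and a chart $\phi$ from a neighbourhood of $e$ onto $B_R$, with $\phi(e)=0$ and $d\phi|_\cg=\id_\cg$, such that the sets
\[
\begin{array}{ll}
V(t):=\phi^{-1}(B_t), & W^s(t):=\phi^{-1}(B_t\cap\cg_{<1}),\\[1mm]
W^c(t):=\phi^{-1}(B_t\cap\cg_1),\quad & W^u(t):=\phi^{-1}(B_t\cap\cg_{>1})
\end{array}
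\]
have these properties:
\begin{itemize}
\item[(a)] For $t\leq R$, the set $V(t)$ is a compact open normal subgroup of $V(R)$, and multiplication $W^s(t)\times W^c(t)\times W^u(t)\to V(t)$ is an analytic diffeomorphism.
\item[(b)] For $t\leq r$, we have $\alpha(W^s(t))\sub W^s(t)\sub\con(\alpha)$, the map $\alpha$ permutes $W^c(t)$, and
\[
V(t)_-=W^s(t)W^c(t),\qquad V(t)_+=W^c(t)W^u(t).
\]
\item[(c)] For $t\leq r$, the set $W^u(t)$ is a subgroup, which $\alpha$ maps isomorphically onto an open subgroup of $W^u(R)$ containing $W^u(t)$. The inverse $\tau\colon W^u(t)\to W^u(t)$ satisfies $[W^u(t):\tau(W^u(t))]=s(L(\alpha))$.
\end{itemize}
We shall decrease $r$ finitely often, and we write $V$, $W^s$, $W^c$, $W^u$ when $t\leq r$ is fixed. Put $\|x\|:=\|\phi(x)\|$. Since the derivative of $\tau$ at $e$ is an invertible contraction, we may assume that
\begin{equation}\label{bilip}
c_1\|x\|\leq\|\tau(x)\|\leq c_2\|x\|\quad\mbox{for all }x\in W^u,
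\end{equation}
with $0<c_1\leq c_2<1$. Likewise, we may assume that $\|\alpha(x)\|\leq c_2\|x\|$ on~$W^s$.
\end{numba}

\begin{numba}\label{dynamic}
By~(b), $W^c=V_+\cap V_-$ is a compact subgroup on which $\alpha$ preserves $\|\cdot\|$. Comparing components in~(a), we see that $W^s=V_-\cap\con(\alpha)$, which is a subgroup, and that $W^u$ is the set of elements having a regressive trajectory in $V$ which tends to~$e$. In particular, $\con^-(\alpha)=\bigcup_n\alpha^n(W^u)$, and the germs of $W^s$ and $W^u$ are preserved by local isomorphisms. Also
\[
E:=V\cap\alpha^{-1}(V)=W^sW^c\tau(W^u).
\]
\end{numba}

The \emph{order} $\ord(f)$ of an analytic map germ $f$ is the lowest degree of a non-zero term of its Taylor series, in charts centred at the base point and its image. Constant germs have order~$\infty$. The next lemma is a local version of a result from~\cite{CON}.

\begin{la}\label{exponent}
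The exponent of $W^u$ is a power of~$p$.
\end{la}
\begin{proof}
Choose $k$ with $c_2^{2^k}<c_1$. The map $x\mapsto x^p$ has derivative $0$ at~$e$, so $x\mapsto x^{p^k}$ has order at least $2^k$. Hence there is a constant $c$ such that, for $x\in W^u$ and large $n$,
\[
c_1^n\|x^{p^k}\|\leq\|\tau^n(x)^{p^k}\|\leq c\,\big(c_2^n\|x\|\big)^{2^k}.
\]
Letting $n\to\infty$ gives $x^{p^k}=e$.
\end{proof}

\section{The \'etale part and its centre}\label{sec-etale}

Let $\cg_0:=\bigcup_n\ker(L(\alpha)^n)$. By \cite[Proposition~7.3\,(a)]{Gl}, applied with a parameter smaller than the absolute values of all non-zero eigenvalues, there is an $\alpha$-invariant submanifold $W^0$ through $e$ with tangent space~$\cg_0$. Put $W^0(t):=W^0\cap V(t)$.

\begin{la}\label{superstable}
For small $t$, the set $W^0(t)$ is an $\alpha$-invariant normal Lie subgroup of $V(t)$, contained in $W^s(t)$. For each $g\in G$, the map $I_g$ preserves the germ of $W^0$ at~$e$.
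\end{la}
\begin{proof}
We claim that an analytic germ $f\colon(M,m)\to(G,e)$ takes its values in $W^0$ if and only if
\begin{equation}\label{order}
\ord(\alpha^n\circ f)\to\infty\quad\mbox{as }n\to\infty.
\end{equation}
Some iterate of $\alpha|_{W^0}$ has derivative $0$ at~$e$, so the condition is necessary. For the converse, take coordinates $(x,y)$ at $e$ in which $W^0=\{y=0\}$. As $W^0$ is invariant, the $y$-component of $\alpha$ has the form $A(x,y)y$ for a matrix $A$ of power series. The matrix $A(0,0)$ represents the map induced by $L(\alpha)$ on $\cg/\cg_0$, so it is invertible. Hence the $y$-components of all $\alpha^n\circ f$ have the same order. If (\ref{order}) holds, this order is~$\infty$, which proves the claim.

Consider the germs
\[
(w,w')\mapsto w^{-1}w',\qquad (v,w)\mapsto vwv^{-1},\qquad w\mapsto gwg^{-1},
\]
where $w,w'\in W^0$ and $v\in G$ are close to $e$, and $g\in G$ is fixed. Since $\alpha^n$ is a homomorphism, its composite with each of them has order at least $\ord(\alpha^n|_{W^0})$. For the second germ, note that $vwv^{-1}=e$ whenever $w=e$. So all three take values in $W^0$. This gives the last assertion, and shows that $W^0(t)$ is a normal Lie subgroup of $V(t)$ for small~$t$. Finally, $\alpha$ contracts $\|\cdot\|$ on $W^0$ near $e$, as $L(\alpha)|_{\cg_0}$ has norm less than~$1$. Thus $W^0(t)$ is $\alpha$-invariant and lies in $V(t)_-\cap\con(\alpha)=W^s(t)$.
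\end{proof}

\begin{defn}
Let $\bar V:=V/W^0(t)$, a Lie group with Lie algebra $\cg/\cg_0$. Bars denote images in~$\bar V$. The \emph{\'etale part} of $\alpha$ is the induced homomorphism
\[
\bar\alpha\colon\bar E\to\bar V.
\]
It is \'etale, so we may assume that it is an isomorphism onto an open subgroup. By~(\ref{order}), its local isomorphism type depends only on that of~$\alpha$.
\end{defn}

By Lemma~\ref{superstable}, each $I_g$ induces a germ $\bar I_g$ of an analytic automorphism of~$\bar V$. The map $g\mapsto\bar I_g$ is a homomorphism. From $\alpha\circ I_g=I_{\alpha(g)}\circ\alpha$, we get
\begin{equation}\label{equiv}
\bar I_{\alpha(g)}=\bar\alpha\circ\bar I_g\circ\bar\alpha^{-1}.
\end{equation}
Thus $Q:=\{g\in G\colon\bar I_g=\id\}$ is a normal subgroup with $\alpha^{-1}(Q)=Q$.

\begin{prop}\label{Qprop}
The subgroup $Q$ is closed and has the following properties.
\begin{itemize}
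\item[\rm(a)] $\nub(\alpha)\sub Q$.
\item[\rm(b)] If $x=x_sx_cx_u\in Q$ with $x_s\in W^s$, $x_c\in W^c$ and $x_u\in W^u$, then $x_s,x_c,x_u\in Q$.
\item[\rm(c)] For small $t$, the centre $Z$ of $\bar V$ equals the quasi-centre of $\bar V$, and its preimage in $V$ is $Q\cap V$.
\end{itemize}
\end{prop}
\begin{proof}
Let $J_k$ be the finite-dimensional space of $k$-jets at $e$ of analytic functions on $\bar V$. Composition with $\bar I_g^{-1}$ defines a representation
\[
\rho_k\colon G\to\GL(J_k).
\]
It is continuous, because the Taylor coefficients of $\bar I_g$ depend analytically on $g\in V$. An analytic germ is determined by its jets, so $Q=\bigcap_k\ker\rho_k$, which is closed. Fix $k$ and put $\rho:=\rho_k$. By~(\ref{equiv}), we have $\rho\circ\alpha=\beta\circ\rho$ for an automorphism $\beta$ of the algebra $\End(J_k)$.

(a) Put $N:=\nub(\alpha)$. The $\bO$-module $\Lambda$ generated by the compact group $\rho(N)$ is a lattice in the $\K$-span of $\rho(N)$. It is also a subring, and $\beta(\Lambda)=\Lambda$. For $0\neq c\in\bO$, the set
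\[
\{x\in N\colon\rho(x)-1\in c\Lambda\}
\]
is therefore an open $\alpha$-invariant subgroup of~$N$. By Lemma~\ref{nubla}, it equals~$N$. Letting $c\to0$ shows that $\rho(N)=\{1\}$.

(b) If $y\in\End(J_k)$ is such that $\beta^n(y)$ is bounded in one time direction and tends to $0$ in the other, then $y=0$, by \cite[Theorem~3.6\,(b)]{Gl}. Apply this to
\[
y=\rho(x_u)-1=\rho(x_sx_c)^{-1}-1.
\]
Its forward orbit is bounded since $x_sx_c\in V_-$, and $\beta^{-n}(y)=\rho(\tau^n(x_u))-1$ tends to~$0$. So $\rho(x_u)=1$. Now apply it to $y=\rho(x_s)-1=\rho(x_c)^{-1}-1$.

(c) The quasi-centre $C$ of $\bar V(r)$ is the image of $Q\cap V(r)$, and hence compact. It is the ascending union of the centralizers of the open subgroups $\bar V(r/n)$. By Baire's theorem, one of these centralizers is open in~$C$ and thus of finite index. So the sequence becomes stationary, and $C$ centralizes $\bar V(t)$ for small~$t$. Then $C\cap\bar V(t)$ is both the centre and the quasi-centre of $\bar V(t)$.
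\end{proof}

\begin{numba}\label{centre}
Let $Z^s$, $Z^c$ and $Z^u$ be the images in $\bar V$ of $Q\cap W^s$, $Q\cap W^c$ and $Q\cap W^u$. As $W^0(t)\sub W^s$, we can identify $Z^u$ with $Q\cap W^u$. Proposition~\ref{Qprop} and \ref{local}\,(a) give
\[
Z=Z^s\times Z^c\times Z^u.
\]
Since $\alpha^{-1}(Q)=Q$, we have $\bar\alpha(Z^s)\sub Z^s$, $\bar\alpha(Z^c)=Z^c$, $\tau(Z^u)=Z^u\cap\tau(W^u)$ and
\begin{equation}\label{saturated}
\bar\alpha^{-1}(Z)=Z\cap\bar E=Z^s\times Z^c\times\tau(Z^u).
\end{equation}
The group $Z^u$ consists of the elements having an $\bar\alpha$-regressive trajectory in $Z$ which tends to~$e$. Its germ is thus determined by the local isomorphism type of the \'etale part. By Lemma~\ref{exponent}, we can apply \ref{modules} to $(Z^u,\tau)$. We define
\[
a_j^+(\alpha):=a_j(Z^u).
\]
If $\alpha$ is an automorphism, passage to $\alpha^{-1}$ interchanges the germs of $Z^s$ and $Z^u$. Then \ref{modules} also applies to $(Z^s,\alpha)$, and
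\[
a_j^-(\alpha):=a_j^+(\alpha^{-1})=a_j(Z^s).
\]
\end{numba}

\section{The scale and the nub}\label{sec-scale}

Put $N:=\nub(\alpha)$ and $D:=W^u\cap\parb(\alpha)$. Then $D$ is a compact subgroup with $\tau(D)=D\cap\tau(W^u)$.

\begin{thm}\label{formula}
For every endomorphism $\alpha$ of a Lie group, we have $D=W^u\cap\nub(\alpha)$ and
\[
s(L(\alpha))=s(\alpha)\,[D:\tau(D)].
\]
\end{thm}
\begin{proof}
The first assertion follows from Lemma~\ref{nubla}, as $N\sub\parb(\alpha)$. Decreasing $t$ replaces $D$ by an open $\tau$-invariant subgroup. This does not change $[D:\tau(D)]$, because $\tau$ is injective. We may thus assume that $V\sub T$ for a tidy subgroup~$T$.

Put $A_n:=W^u\cap T_{-n}$. Since $V=W^uV_-$ and $V_-\sub V\cap T_{-n}$, we have $[W^u:A_n]=[V:V\cap T_{-n}]$. Hence
\[
[W^u:A_n]\leq[T:T_{-n}]\leq[T:V]\,[W^u:A_n],
\]
and \ref{tidyfacts}\,(b) shows that
\begin{equation}\label{growth}
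[W^u:A_n]^{1/n}\to s(\alpha).
\end{equation}
Next, $A_n\cap\tau(W^u)=\tau(A_{n-1})$. Calculating the index of this group in $W^u$ in two ways gives
\[
[W^u:A_n]\,[A_n:A_n\cap\tau(W^u)]=s(L(\alpha))\,[W^u:A_{n-1}].
\]
The compact groups $A_n$ decrease to $W^u\cap T_-$, which equals $D$ by \ref{tidyfacts}\,(a). For large $n$, the groups $A_n$ and $D$ therefore have the same image in the finite set $W^u/\tau(W^u)$, so that $[A_n:A_n\cap\tau(W^u)]=[D:\tau(D)]$. Thus
\[
\frac{[W^u:A_n]}{[W^u:A_{n-1}]}=\frac{s(L(\alpha))}{[D:\tau(D)]}
\]
for large $n$. Compare this with~(\ref{growth}).
\end{proof}

\begin{thm}\label{nubthm}
The nub of an endomorphism $\alpha$ of a Lie group is the closure of $\bigcup_n\alpha^n(D)$. It is abelian, its exponent is a power of~$p$, and it centralizes $\con^-(\alpha)$. If $\alpha$ is \'etale, the nub centralizes an open subgroup of~$G$.
\end{thm}
\begin{proof}
The group $N\sub Q$ is a finite union of cosets $g_i(N\cap V)$. Choose $t'\leq t$ so small that $g_ivg_i^{-1}\in vW^0(t)$ for all $i$ and all $v\in V(t')$. The group $N\cap V$ normalizes $V(t')$ and acts trivially on $\bar V$, by Proposition~\ref{Qprop}. Hence
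\begin{equation}\label{almostcentral}
xvx^{-1}\in vW^0(t)\quad\mbox{for all $x\in N$ and $v\in V(t')$.}
\end{equation}
If $\alpha$ is \'etale, then $W^0(t)=\{e\}$ for small~$t$, and the last assertion follows.

By (\ref{almostcentral}), $xV(t')x^{-1}\sub V$ for all $x\in N$. Let $u\in W^u(t')$ and $x\in N$, and pick a regressive trajectory $(x_{-n})$ for $x$ in~$N$. Then $x_{-n}\tau^n(u)x_{-n}^{-1}$ is a regressive trajectory in~$V$, which tends to $e$ as $N$ is compact. So $xux^{-1}\in W^u$ by~\ref{dynamic}, and (\ref{almostcentral}) gives
\[
u^{-1}xux^{-1}\in W^u\cap W^0(t)=\{e\}.
\]
Thus $N$ centralizes $W^u(t')$. Being $\alpha$-stable, it centralizes $\bigcup_n\alpha^n(W^u(t'))=\con^-(\alpha)$.

In particular, the ascending union $M:=\bigcup_n\alpha^n(D)=\con^-(\alpha)\cap\parb(\alpha)$ is a central subgroup of~$N$. Write $x\in N\cap V$ as $x=vu$ with $v\in V_-$ and $u\in W^u$. Then $u=v^{-1}x\in\parb(\alpha)$, so $u\in D$ and $v\in N$. Hence
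\begin{equation}\label{Nsplit}
N\cap V=(N\cap V_-)D.
\end{equation}
It follows that $M(N\cap V_-)$ is an open $\alpha$-invariant subgroup of $N$. By Lemma~\ref{nubla},
\begin{equation}\label{Ndense}
N=M(N\cap V_-).
\end{equation}
This holds for all small $t$, and $M$ does not depend on~$t$. So $M$ is dense in $N$, whence $N$ is abelian. The assertion on the exponent follows from Lemma~\ref{exponent}.
\end{proof}

\begin{prop}\label{bounds}
Write $d(\alpha)=p^k$. Then $k\leq\sum_ja_j^+(\alpha)$. If $\alpha$ is an automorphism, then $k\leq\sum_j\min\{a_j^+(\alpha),a_j^-(\alpha)\}$.
\end{prop}
\begin{proof}
By Proposition~\ref{Qprop}\,(a) and Theorem~\ref{formula}, we have $D\sub Z^u$ and $k=\sum_ja_j(D)$. By~\ref{modules}, $a_j(D)\leq a_j^+(\alpha)$.

Let $\alpha$ be an automorphism, and put $D^s:=N\cap W^s$ and $D^c:=N\cap W^c$. Then $D^s\sub Z^s$ and $\alpha(D^s)=D^s\cap\alpha(Z^s)$, so $a_j(D^s)\leq a_j^-(\alpha)$. It remains to show that $a_j(D^s)=a_j(D)$.

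If $x_sx_c\in N$ with $x_s\in W^s$ and $x_c\in W^c$, then $x_s\in\con(\alpha)\cap\parb(\alpha^{-1})$. So $x_s\in N$, by Lemma~\ref{nubla} for $\alpha^{-1}$ and \ref{tidyfacts}\,(d). With~(\ref{Nsplit}), we get $N\cap V=D^s\times D^c\times D$. The automorphism $\alpha$ of the compact group $N[p^j]$ preserves Haar measure, and it maps the open subgroup
\[
D^s[p^j]\times D^c[p^j]\times\tau(D[p^j])\quad\mbox{onto}\quad\alpha(D^s[p^j])\times D^c[p^j]\times D[p^j].
\]
Hence $[D[p^j]:\tau(D[p^j])]=[D^s[p^j]:\alpha(D^s[p^j])]$ for all~$j$, as required.
\end{proof}

\begin{cor}\label{liebound}
Let $\cz$ be the centre of $\cg/\cg_0$, and let $L(\alpha)|_\cz$ denote the automorphism induced on it. Then $d(\alpha)$ divides $s(L(\alpha)|_\cz)$. If $\alpha$ is an automorphism, then $d(\alpha)$ also divides $s(L(\alpha)^{-1}|_\cz)$. In particular, $\con(\alpha)$ is closed if $\cz=\{0\}$, or if $\alpha$ is an automorphism and $\dim\cz\leq1$.
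\end{cor}
\begin{proof}
By Proposition~\ref{bounds}, applied also with the roles of $a_j^+$ and $a_j^-$ interchanged, it suffices to show that $[Z^u:\tau(Z^u)]$ divides $s(L(\alpha)|_\cz)$. The last assertion then follows from \cite[Theorem~8.13]{Gl}.

Put $\cb:=B_t\cap\cg_{>1}$, and let $\cb'$ be its preimage under $L(\alpha)|_{\cg_{>1}}$. Then $\cb'\supseteq B_{\ve t}\cap\cg_{>1}$ for some $\ve>0$ independent of~$t$. So, for small~$t$, error terms of size $O(t^2)$ in $\cg_{>1}$ belong to~$\cb'$. As $\phi(xy)=\phi(x)+\phi(y)+O(t^2)$, the chart induces a surjective homomorphism
\[
\chi\colon W^u\to\cb/\cb'.
\]
In the same way, its kernel contains $\tau(W^u)$. Both have index $s(L(\alpha))$, so they agree. Thus $[Z^u:\tau(Z^u)]=|\chi(Z^u)|$.

For $x\in Z^u$, the map $\Ad_x=\id+\ad_{\phi(x)}+O(t^2)$ induces the identity on $\cg/\cg_0$. Hence $\phi(x)$ has distance $O(t^2)$ from the subspace
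\[
\cz':=\{y\in\cg_{>1}\colon[y,\cg]\sub\cg_0\}.
\]
So $\chi(Z^u)$ is a subgroup of the image of $\cb\cap\cz'$ in $\cb/\cb'$. The space $\cz'$ is $L(\alpha)$-stable and projects isomorphically onto $\cz_{>1}$. This image therefore has order $[\cb\cap\cz':\cb'\cap\cz']=s(L(\alpha)|_\cz)$.
\end{proof}

\section{Endomorphisms with prescribed scale}\label{sec-constr}

We shall use the following standard fact \cite[Chapter~III, \S1, no.\,9]{Bou}.

\begin{numba}\label{localdescr}
Let $H$ be a group and $U$ a subgroup which is a Lie group. Assume that each element of a symmetric generating set of $H$ conjugates some open subgroup of $U$ analytically into~$U$. Then $H$ has a Lie group structure in which $U$ is an open Lie subgroup.
\end{numba}

\subsection*{{\normalsize A global model for the \'etale part}}

Let $\wt Z^s$ and $\wt Z^u$ be the direct limits of $(Z^s,\bar\alpha)$ and $(Z^u,\tau)$. Put
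\[
\wt Z:=\wt Z^s\times Z^c\times\wt Z^u,
\]
with $Z$ as an open subgroup, and let $\pr\colon\wt Z\to\wt Z^u$ be the projection. Let $\wt\alpha$ be the automorphism of $\wt Z$ which extends $\bar\alpha$ on the first two factors and is $\tau^{-1}$ on the third.

\begin{prop}\label{model}
There is a Lie group $\wt G$ which contains $\bar V$ as an open subgroup and $\wt Z$ as a closed central subgroup, and which has an automorphism extending both $\bar\alpha$ and $\wt\alpha$. We denote it by $\wt\alpha$ as well.
\end{prop}
\begin{proof}
Form the central product $U:=(\bar V\times\wt Z)/\{(z,z^{-1})\colon z\in Z\}$. In it, $\bar V\cap\wt Z=Z$. By~(\ref{saturated}), the maps $\bar\alpha$ and $\wt\alpha$ agree on $\bar E\cap\wt Z$. So
\[
f\colon\bar E\wt Z\to U,\qquad yz\mapsto\bar\alpha(y)\wt\alpha(z)
\]
is a well-defined homomorphism. If $f(yz)=e$, then $\bar\alpha(y)\in Z$, whence $y\in Z$ by~(\ref{saturated}). Thus $\wt\alpha(yz)=e$, and $f$ is injective.

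Hence $U$ embeds in the HNN extension
\[
H:=\langle U,h\mid hwh^{-1}=f(w)\mbox{ for }w\in\bar E\wt Z\rangle.
\]
This group is generated by $\bar V$, $\wt Z$ and $h^{\pm1}$. By~\ref{localdescr}, it is a Lie group with open subgroup~$\bar V$. Let $\wt G$ be generated by the groups $h^nUh^{-n}$ for $n\in\Z$, and take the automorphism $I_h|_{\wt G}$. Since $h$ normalizes $\wt Z$, the latter is central in each $h^nUh^{-n}$, and so in~$\wt G$. As $\wt Z\cap\bar V=Z$, the group $\wt Z$ is closed and carries its given topology.
\end{proof}

Let $\Gamma\sub\wt Z$ be a discrete $\wt\alpha$-invariant subgroup. Then $G_\Gamma:=\wt G/\Gamma$ is a Lie group. The induced endomorphism $\alpha_\Gamma$ is \'etale and locally isomorphic to~$\bar\alpha$. It is an automorphism if $\Gamma$ is $\wt\alpha$-stable.

\begin{la}\label{quotient}
Let $Y$ be the submodule of $\wt Z^u$ generated by $\pr(\Gamma)$. Then
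\[
\{x\in\wt Z^u\colon x\Gamma\in\parb(\alpha_\Gamma)\}=Y\quad\mbox{and}\quad d(\alpha_\Gamma)=p^{\len Y}.
\]
\end{la}
\begin{proof}
The set $P$ on the left is a closed $\tau$-stable subgroup, i.e., a submodule. For $\gamma\in\Gamma$, the element $\pr(\gamma)$ is congruent modulo $\Gamma$ to an element of $\wt Z^s\times Z^c$, and these have bounded orbits. So $Y\sub P$.

Conversely, the orbit of $x\in P$ is bounded in the closed subgroup $\wt Z/\Gamma$, and hence in its quotient $\wt Z^u/Y$. There is thus a compact set $C\sub\wt Z^u$ with $\tau^{-n}(x)\in CY$ for all~$n$. Then $x\in\bigcap_n\tau^n(C)Y=Y$.

By Proposition~\ref{Qprop}\,(a), the group $D$ formed for $\alpha_\Gamma$ lies in the group $Z^u$ formed for $\alpha_\Gamma$. The latter agrees near $e$ with the image of our $Z^u$, by~\ref{centre}. So the former agrees near $e$ with the image of $P\cap Z^u$. Now use Theorem~\ref{formula} and~(\ref{length}).
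\end{proof}

\subsection*{{\normalsize The range of the scale}}

\begin{thm}\label{main}
Let $\alpha$ be an analytic endomorphism of a Lie group over a local field of characteristic $p>0$.
\begin{itemize}
\item[\rm(a)] The scales of the endomorphisms whose \'etale part is locally isomorphic to that of $\alpha$ are exactly the numbers
\[
p^{-k}s(L(\alpha))\quad\mbox{with}\quad 0\leq k\leq\sum_ja_j^+(\alpha).
\]
Each is attained by an \'etale endomorphism. If $\alpha$ is \'etale, they are thus exactly the scales of the endomorphisms locally isomorphic to~$\alpha$.
\item[\rm(b)] If $\alpha$ is an automorphism, the scales of the automorphisms locally isomorphic to $\alpha$ are exactly the numbers
\[
p^{-k}s(L(\alpha))\quad\mbox{with}\quad 0\leq k\leq\sum_j\min\{a_j^+(\alpha),a_j^-(\alpha)\}.
\]
\end{itemize}
\end{thm}
\begin{proof}
The numbers $s(L(\alpha))$ and $a_j^\pm(\alpha)$ depend only on the local isomorphism type of the \'etale part. So no other values occur, by Proposition~\ref{bounds}. To realize the listed values, we write $\wt Z$ additively. Decompose $\wt Z^u$ as in~(\ref{cyclic}), with exponents $\lambda_i^+$ and standard generators~$e_i^+$.

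(a) As $\sum_i\lambda_i^+=\sum_ja_j^+$, we can choose $0\leq\mu_i\leq\lambda_i^+$ with $\sum_i\mu_i=k$. The elements
\[
y_i^+:=p^{\lambda_i^+-\mu_i}e_i^+
\]
generate a submodule $Y$ of length~$k$. Let $\Gamma$ be the subgroup generated by all $\wt\alpha^n(y_i^+)=\tau^{-n}(y_i^+)$ with $n\geq0$. It is $\wt\alpha$-invariant. It is discrete, as its elements involve no positive powers of~$\tau$. By Lemma~\ref{quotient}, $d(\alpha_\Gamma)=p^k$.

(b) Decompose $\wt Z^s$ likewise, with $\wt\alpha$ in the role of $\tau$, exponents $\lambda_i^-$ and generators~$e_i^-$. Counting the pairs $(i,j)$ with $j\leq\lambda_i^+$ and $j\leq\lambda_i^-$ in two ways gives
\[
\sum_i\min\{\lambda_i^+,\lambda_i^-\}=\sum_j\min\{a_j^+,a_j^-\}.
\]
So we can choose $0\leq\mu_i\leq\min\{\lambda_i^+,\lambda_i^-\}$ with $\sum_i\mu_i=k$. Put $y_i^\pm:=p^{\lambda_i^\pm-\mu_i}e_i^\pm$, and let $\Gamma$ be the $\wt\alpha$-stable group of all sums
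\[
\sum_if_i(\wt\alpha)(y_i^++y_i^-),
\]
where $f_i$ is a Laurent polynomial over $\Z/p^{\mu_i}\Z$. Suppose that such a sum is close to~$0$. Its component in $\wt Z^u$ shows that the $f_i$ involve only negative powers. Its component in $\wt Z^s$ shows that they involve only positive powers. So all $f_i$ vanish, and $\Gamma$ is discrete. As $\pr(\Gamma)$ generates a submodule of length~$k$, Lemma~\ref{quotient} shows that the automorphism $\alpha_\Gamma$ has defect~$p^k$.
\end{proof}

In particular, all automorphisms locally isomorphic to a given one have closed contraction groups if and only if $Z^s$ or $Z^u$ is trivial.

\subsection*{{\normalsize Lowering the defect of an arbitrary endomorphism}}

\begin{thm}\label{interval}
Let $\alpha$ be an endomorphism of a Lie group $G$, and let $p^k$ divide $d(\alpha)$. Then there are a Lie group $G'$, an endomorphism $\alpha'$ of $G'$ with $d(\alpha')=p^k$, and an \'etale homomorphism $q\colon G'\to G$ such that $q\circ\alpha'=\alpha\circ q$. For $k=0$, the group $\con(\alpha')$ is closed.
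\end{thm}
\begin{proof}
\emph{Choice of $\Gamma$.} The submodule $\wt D=\bigcup_n\tau^{-n}(D)$ of $\wt Z^u$ has length $\log_pd(\alpha)$. Define a homomorphism $\theta\colon\wt D\to N$ by $\theta(\tau^{-n}(x)):=\alpha^n(x)$ for $x\in D$. Then $\theta\circ\wt\alpha=\alpha\circ\theta$. Put $X:=\theta^{-1}(V_-)$.

By (\ref{Nsplit}) and (\ref{Ndense}), $N$ is the ascending union of the open subgroups $\alpha^n(D)(N\cap V_-)$. By compactness, it equals one of them. For this $n$, we get $\wt D=\tau^{-n}(D)X$. Applying powers of $\tau$, we see that the submodule generated by $X$ is dense in $\wt D$, and hence equal to it.

Some subset of $X$ generates a submodule $Y$ of length~$k$. Indeed, suppose a proper submodule $Y_0$ of $\wt D$ is generated by a subset of~$X$. Pick $x\in X\setminus Y_0$. After replacing $x$ by a suitable $p$-power, we have $x\notin Y_0$ and $x^p\in Y_0$. Adjoining $x$ then increases the length by exactly~$1$.

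For $x\in X$, the image $\bar\theta(x)$ of $\theta(x)\in N\cap V_-$ in $\bar V$ lies in $Z^s\times Z^c$. So
\[
\Gamma:=\{x\,\bar\theta(x)^{-1}\colon x\in X\cap Y\}
\]
is an $\wt\alpha$-invariant subgroup of $\wt Z$, and $\pr(\Gamma)=X\cap Y$ generates~$Y$. If $x\,\bar\theta(x)^{-1}\in Z$, then $x\in\wt D\cap Z^u=D$, whence $x=\theta(x)\in W^u\cap V_-=\{e\}$. Thus $\Gamma$ is discrete.\\[2.3mm]
\emph{Construction of $G'$.} Identify $G_\Gamma$ with $\bar V$ near $e$, and put
\[
G':=\{(g,h)\in G\times G_\Gamma\colon\bar I_g\mbox{ is the germ of }I_h\}.
\]
This is a subgroup, and it is invariant under $\alpha\times\alpha_\Gamma$ by~(\ref{equiv}). Let $\alpha'$ be the restriction of this map, and $q$ the first projection. For $v\in V$, the element $\iota(v):=(v,\bar v\Gamma)$ belongs to $G'$. If $(g,h)\in G'$ and $v$ is close to $e$, then
\[
(g,h)\,\iota(v)\,(g,h)^{-1}=\iota(gvg^{-1}).
\]
By~\ref{localdescr}, $G'$ is a Lie group with open subgroup $\iota(V)\cong V$. Both projections are analytic, and $q$ is \'etale. Since $\alpha'\circ\iota=\iota\circ\alpha$ on $E$, the endomorphism $\alpha'$ is analytic and locally isomorphic to~$\alpha$.\\[2.3mm]
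\emph{The defect of $\alpha'$.} Let $D':=\{x\in W^u\colon\iota(x)\in\parb(\alpha')\}$. This is a closed subgroup with $\tau(D')=D'\cap\tau(W^u)$, and $d(\alpha')=[D':\tau(D')]$ by Theorem~\ref{formula}. Projecting to $G$ shows that $D'\sub D$. Projecting to $G_\Gamma$ and using Lemma~\ref{quotient} shows that $D'\sub Y$.

Let $x\in X\cap Y$. Write $x=\tau^{-n}(x_0)$ with $x_0\in D$, and put $v:=\theta(x)\in V_-$. Then
\[
(\alpha')^n(\iota(x_0))=(\alpha^n(x_0),x\Gamma)=(v,\bar v\Gamma)=\iota(v),
\]
and the orbit of $\iota(v)$ stays in $\iota(V)$. So $x_0\in D'$. Hence the submodule $\wt{D'}$ of $Y$ contains $X\cap Y$, and thus equals~$Y$. Therefore $d(\alpha')=p^k$. The last assertion follows from \cite[Theorem~8.13]{Gl}.
\end{proof}

\section{Examples}\label{sec-ex}

Let $\K=\F_p(\!(X)\!)$. The first example shows that the range in Theorem~\ref{main}\,(b) cannot be read off from $\cg$ and $L(\alpha)$.

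\begin{example}
Let $G:=W_2(\K)\times\K$, where $W_2(\K)$ is the additive group of Witt vectors of length~$2$. Consider the automorphism
\[
\alpha(x_0,x_1,y):=(X^{-1}x_0,\,X^{-p}x_1,\,X^{p+1}y),
\]
which on $W_2(\K)$ is multiplication by the Teichm\"uller lift of $X^{-1}$. Then $s(L(\alpha))=p^{p+1}$. The $p$-torsion subgroup of $W_2(\K)$ is given by $x_0=0$. Hence the non-zero invariants are
\[
a_1^+=p,\qquad a_2^+=1,\qquad a_1^-=p+1.
\]
The automorphisms locally isomorphic to $\alpha$ have the scales $p,p^2,\ldots,p^{p+1}$. The scale $1$ occurs for an endomorphism, but for no automorphism. The same formula also defines an automorphism of $(\K^3,+)$, with the same Lie algebra and tangent map. There $a_1^+=a_1^-=p+1$, and a locally isomorphic automorphism of scale~$1$ exists.
\end{example}

The other two examples concern endomorphisms which are not \'etale. First, the centre of $\cg/\cg_0$ cannot be replaced by that of~$\cg$ in Corollary~\ref{liebound}.

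\begin{example}
Let $G:=\K^2\rtimes\bO$, where $a\in\bO=\F_p[\![X]\!]$ acts by $(y_1,y_2)\mapsto(y_1+ay_2,y_2)$. Define
\[
\alpha\Big(y,\sum_{n\geq0}a_nX^n\Big):=\Big(0,\sum_{n\geq0}a_{n+1}X^n\Big).
\]
Then $s(\alpha)=1$ and $d(\alpha)=p$, although the centre of $\cg$ lies in~$\cg_0$. The nub is $\{0\}\times\bO$, and it centralizes no open subgroup.
\end{example}

Second, prescribing the whole germ can rule out defects which the \'etale part permits.

\begin{example}\label{ex-rigid}
Let $p$ be odd and $A:=\K[\ve]/(\ve^3)$. Let $G:=A\rtimes\K$, where $a\in\K$ acts as multiplication by $\exp(a\ve)=1+a\ve+\frac12a^2\ve^2$. Let $\sigma$ be the $\K$-algebra automorphism of $A$ with $\sigma(\ve)=X^{-1}\ve$. Then
\[
\alpha(y,a):=(\ve\,\sigma(y),X^{-1}a)
\]
is an endomorphism with $\cg_0=A$. Its \'etale part is multiplication by $X^{-1}$ on~$\K$, so $a_1^+=1$. We claim that nevertheless $d(\alpha')=1$ for every endomorphism $\alpha'$ locally isomorphic to~$\alpha$.

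Identify the two groups near $e$, so that $W^u$ is an open subgroup of $\{0\}\times\K$. For $x\in\nub(\alpha')$, the map $\Ad_x$ preserves $\cg_0=A$. By Theorem~\ref{nubthm}, its restriction to $A$ commutes with $\exp(a\ve)$ for small $a$, and hence with~$\ve$. It is therefore multiplication by some element $b_0(x)+b_1(x)\ve+b_2(x)\ve^2$. Evaluating $\Ad_{\alpha'(x)}\circ L(\alpha')=L(\alpha')\circ\Ad_x$ at $1\in A$ gives
\[
b_1(\alpha'(x))=X^{-1}b_1(x).
\]
As $b_1$ is continuous and the nub is compact and $\alpha'$-invariant, $b_1$ vanishes on the nub. But $b_1(0,a)=a$ for $(0,a)\in W^u\cap\nub(\alpha')$. So this intersection is trivial, and $d(\alpha')=1$ by Theorem~\ref{formula}.
\end{example}

\end{document}
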